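\documentclass[]{article}

\title{\bf Newman's question on isomorphic subgroups for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{latexsym,amssymb}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\maketitle

\begin{abstract}
M. Newman asked whether a subgroup of a finite solvable group must be maximal if it is isomorphic to a maximal subgroup. Glauberman and Robinson restricted the possible counterexamples, and B. Zhang has recently shown that there are none. We drop the assumption that the ambient group is solvable.

\medskip
Let $H$ be a maximal subgroup of an arbitrary finite group $G$. If $[G:H]$ is a prime power, we prove that every subgroup $K$ of $G$ isomorphic to $H$ is maximal. In fact it suffices that
$$K/O_{q'}(K)\cong H/O_{q'}(H)$$
for each prime $q$, which also strengthens the result for solvable groups. The conclusion can fail when $[G:H]$ has two prime divisors.

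\medskip
If instead $H$ is solvable, of any index, we prove that every subgroup isomorphic to $H$ is maximal, provided that $G$ has no composition factor in a certain finite set of non-Abelian simple groups.
\end{abstract}

\section{Introduction}

Let $H$ and $K$ be isomorphic subgroups of a finite group $G$, with $H$ maximal. Newman's question is whether $K$ is maximal when $G$ is solvable. Isaacs and Robinson [10] settled the cases where $H$ has a Sylow tower or Abelian Sylow $2$-subgroups. Glauberman and Robinson [8] showed that in a counterexample $[G:H]$ is a power of a prime $p\le 3$ and $H$ involves ${\rm Qd}(5-p)$. Zhang [16] then gave an affirmative answer for all solvable $G$. Some hypothesis is needed: $M_{12}$ has both maximal and non-maximal subgroups ${\rm PSL}(2,11)$, of index $2^43^2$ (see [4]). The general problem of comparing the actions of a group on the cosets of two isomorphic subgroups is discussed in [5].

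\medskip
A maximal subgroup of a solvable group has prime power index and is solvable. Theorem A shows that the first property is sufficient in every finite group, even under a hypothesis weaker than isomorphism. Theorem B shows that the second is sufficient once finitely many non-Abelian composition factors are excluded. Each theorem contains Zhang's, and each depends on the classification of finite simple groups. We have not been able to decide whether the exclusions in Theorem B are necessary.

\medskip
The treatment of $O_p(G)$, of invariant normal subgroups and of $ZJ$ below follows [8] and [10]. The idea of applying Glauberman's theorem on failure of factorization to this problem is Zhang's, and Lemma 3 is a form of Lemma 2.1 of [16]. The counting arguments in Lemma 1 and in Case 5 of Theorem B are in the spirit of Lov\'asz [13].

\section{Notation, Assumed Background, and Preliminary Results}

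All groups are finite, and maps act on the right. Throughout, $H$ is a maximal subgroup of $G$ with core $N$, and bars denote images in $\bar G=G/N$. We call $(G,H,K)$ a \emph{bad triple} if $K\le G$ is isomorphic to $H$ but is not maximal. If $\phi:H\to K$ is an isomorphism and $R\phi$ is conjugate in $G$ to a subgroup $R$ of $H$, we may arrange that $R\phi=R$ by replacing $K$ by a conjugate. The group ${\rm Qd}(r)$ is $r^2{:}{\rm SL}(2,r)$.

\medskip
We use two simple remarks. First, $H$ covers all but one of the factors in any chief series of $G$, and the exception is $G$-isomorphic to a minimal normal subgroup of $\bar G$. Second, $[O_\pi(H),N]\le O_\pi(N)$ for any set of primes $\pi$, so
$$O_\pi(H)\not\le N\quad\mbox{implies}\quad C_G(N/O_\pi(N))\not\le N.\eqno(1)$$

For an $r$-group $R$, let $J(R)$ and $J_e(R)$ be the subgroups generated by the Abelian, respectively elementary Abelian, subgroups of largest order. We assume the following results.

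\head{(F1)} (Glauberman [6].) If $X$ is solvable with Sylow $r$-subgroup $R$ and $r\ge5$, then $O_{r'}(X)ZJ(R)\lhd X$.

\head{(F2)} Suppose that $F^*(X)=O_r(X)$, let $R$ be a Sylow $r$-subgroup of $X$, and consider the group induced by $\langle J_e(R)^X\rangle$ on $\langle\Omega_1(Z(R))^X\rangle$. If $X$ is solvable, then this group is trivial, or $r\le3$ and it is a direct product of copies of ${\rm SL}(2,r)$ (Glauberman [7]; see [11, 9.3.8]). In general, its non-Abelian composition factors are alternating or of Lie type in characteristic $r$ (Meierfrankenfeld and Stellmacher [14, Theorems 1 and 2]).

\head{(F3)} (Guralnick [9].) If $M$ is a proper subgroup of $p$-power index in a non-Abelian simple group $T$, then $(T,M)$ is $(A_n,A_{n-1})$, $({\rm PSL}(2,11),A_5)$, $(M_{11},M_{10})$, $(M_{23},M_{22})$ or $({\rm PSU}(4,2),2^4{:}A_5)$, or $T$ is a projective special linear group and $M$ is the stabilizer of a point or hyperplane. By inspection, $M$ is maximal and not nilpotent, $[T:M]$ is determined by $T$ and $p$, $C_{{\rm Aut}(T)}(M)=1$, ${\rm Out}(T)$ is solvable, and $O_{q'}(M)=1$ for some prime $q$.

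\head{Lemma 1:} \emph{Let $\phi:H\to K$ be an isomorphism. If $H$ has a subgroup $D$ with $D\phi=D$ and $DN=H$, then $K$ is maximal in $G$.}

\head{Proof:} Call two subgroups of $G$ containing $D$ \emph{similar} if some isomorphism between them maps $D$ onto $D$. Because of $\phi$, each similarity class has equally many members inside $H$ and inside $K$. So a class has a member not contained in $H$ if and only if it has one not contained in $K$.

Choose such a class whose members have least order, and members $X\not\le H$ and $Y\not\le K$. Then $X\cap H$ is the unique maximal subgroup of $X$ containing $D$, and $Y\cap K$ is the unique maximal subgroup of $Y$ containing $D$. Also $XN>H$, so $XN=G$. Hence
$$[Y:Y\cap K]=[X:X\cap H]=[G:H]=[G:K].$$
Thus $Y$ acts primitively on the cosets of $K$ in $G$, and so does $G$.

\medskip
Call a bad triple \emph{reduced} if, for each isomorphism $\phi$ from $H$ onto a conjugate of $K$, there is no $1\ne W\le H$ with $W\phi=W$ and $N_H(W)N=H$. In particular, no non-trivial normal subgroup of $H$ is then $\phi$-invariant.

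\head{Lemma 2:} \emph{Given a bad triple $(G,H,K)$, there is a reduced bad triple $(G^*,H^*,K^*)$ such that $H^*$ is involved in $H$, and $G^*$ induces on the cosets of $H^*$ the same permutation group as $G$ does on those of $H$.}

\head{Proof:} Suppose that $\phi$ and $W$ violate the definition, and put $X=N_G(W)$. Then $(X\cap H)\phi=X\cap K$. If $X\le H$, then $X\phi=X$, contrary to Lemma 1. So $XN=G$, and hence $W\le N$. Now $[X:X\cap K]=[X:X\cap H]=[G:K]$, so $X$ is transitive on the cosets of $K$, and it is imprimitive because $G$ is. Replace the triple by $(X/W,(X\cap H)/W,(X\cap K)/W)$ and use induction.

\head{Lemma 3:} \emph{Let $\phi:H\to K$ be an isomorphism, let $Z=Z\phi\le H$, and put $U=\langle Z^G\rangle$. If $G=N_G(Z)H$, and in particular if $C_G(U)\not\le N$, then $U\le N$ and $U\phi=U$.}

\head{Proof:} We have $U=\langle Z^H\rangle\le H$ and $U\phi=\langle Z^K\rangle\le U$.

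\medskip
Now let $Y$ be any subgroup of $p$-power index in $G$. It covers every $p'$-chief factor. Also $O_p(Y)=Y\cap O_p(G)$, since $G=PY$ for a Sylow $p$-subgroup $P\ge O_p(Y)$.

Let $A/B=T_1\times\cdots\times T_l$ be a non-Abelian chief factor. The image of $Y\cap A$ meets each $T_i$ in a subgroup $Y_i$ of $p$-power index. By (F3), $Y_i$ is self-normalizing in $T_i$, so this image is $Y_1\times\cdots\times Y_l$. We say that $Y$ \emph{misses} $T_i$ if $Y_i\ne T_i$. Note that
$$Y\mbox{ is maximal if it covers all but exactly one factor of a chief series.}\eqno(2)$$
Indeed, if $A/B$ is the exception, then $B\le Y$ and $YA=G$. This settles the Abelian case. In the other case $Y$ is transitive on the $T_i$, so a subgroup properly containing $Y$ misses none of them.

\head{Lemma 4:} \emph{Suppose that $[G:H]$ is a power of $p$. Let $K\le G$ have the same order as $H$ and the same non-Abelian composition factors, with multiplicities. Then one of the following holds.}

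(i) \emph{$F(\bar G)=V$ is the unique minimal normal subgroup of $\bar G$, and is a self-centralizing $p$-group complemented by $\bar H$. Both $H$ and $K$ cover every non-Abelian chief factor of $G$.}

(ii) \emph{$\bar G$ has a unique minimal normal subgroup $S=T_1\times\cdots\times T_k$, with each $T_i\cong T$ non-Abelian simple, and $\bar H\cap S=M_1\times\cdots\times M_k$ has trivial centralizer in $\bar G$. In any chief series of $G$, the subgroup $K$ covers all Abelian factors and misses exactly $k$ simple factors, each isomorphic to $T$.}

\head{Proof:} The assertions about $\bar G$ and $H$ follow from primitivity, (F3) and the remarks above. Fix a chief series. Suppose that $H$ or $K$ misses a simple factor, and let $T^*$ be such a factor of largest order. The multiplicity of $T^*$ as a composition factor of either subgroup is its multiplicity in $G$ less the number of copies missed. So $H$ and $K$ miss equally many copies of $T^*$. This is impossible in case (i). In case (ii) it gives $T^*\cong T$, and $K$ misses $k$ copies. By (F3) these account for all of $[G:K]=[T_1:M_1]^k$.

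\section{Statement and Proof of Theorem A}

\head{Theorem A:} \emph{Let $H$ be a maximal subgroup of an arbitrary finite group $G$, with $[G:H]$ a power of the prime $p$. Let $K$ be a subgroup of $G$ such that
$$K/O_{q'}(K)\cong H/O_{q'}(H)$$
for every prime $q$. Then $K$ is maximal in $G$. In particular, every subgroup of $G$ isomorphic to $H$ is maximal.}

\medskip
For solvable $H$ and $K$, the hypothesis says that their fusion systems are isomorphic at every prime (see [2]). It is satisfied, for instance, by the non-isomorphic groups $S_3\times C_4$ and $(C_3\rtimes C_4)\times C_2$.

\head{Proof:} The hypothesis gives $|H|=|K|$. Taking $q=2$ and using the odd order theorem, we see that Lemma 4 applies. Steps 1 and 2 treat the case that there is an isomorphism $\phi:H\to K$. There we may suppose by Lemma 2 that $(G,H,K)$ is a reduced bad triple, and we seek a contradiction.

\head{Step 1:} \emph{$H\cong K$, and Lemma 4(i) holds.}

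\medskip
Suppose that $O_p(G)\not\le H$. Then $[K:O_p(K)]=[H:O_p(H)]=[G:O_p(G)]$, so $KO_p(G)=G$. Thus, in a chief series through $O_p(G)$, each of $H$ and $K$ covers or avoids every factor, and the covered factors remain chief. Comparing chief lengths, $K$ avoids exactly one factor, contrary to (2). Hence $O_p(G)\le H$ and $O_p(G)\phi=O_p(K)\le O_p(G)$. Therefore $O_p(G)=1$.

It follows that $C_G(N)\le N$. For otherwise the centralizer of $N$ in the preimage of $V$ would be a nilpotent normal subgroup of order divisible by $p$. So $E(G)=E(N)=E(H)$. By Lemma 4, $E(G)\le K$, so $E(G)\le E(K)=E(G)\phi$. Thus $E(G)=1$.

Choose a prime $q$ with $O_q(G)\ne1$. As $O_q(G)\le O_q(K)=O_q(H)\phi$ and $O_q(G)$ is not $\phi$-invariant, we have $O_q(H)\not\le N$. Suppose that also $O_t(G)\ne1$ for a prime $t\ne q$. By (1), $C=C_G(N/O_t(N))$ covers $V$, so $[C,O_q(H)]\not\le N$. But this commutator centralizes both $N/O_t(N)$ and $N/O_q(N)$, and so centralizes $N$. This contradiction shows that $F^*(G)=O_q(G)$.

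Let $G_0$ be the solvable radical of $G$. Both $H$ and $K$ cover the socle of $G/G_0$, so their solvable radicals are $H\cap G_0$ and $K\cap G_0$. We may therefore take a Sylow $q$-subgroup $R$ of $G_0$ with $R\le H$ and $R\phi=R$. Put
$$U=\langle\Omega_1(Z(R))^G\rangle,\qquad J=J_e(R),\qquad B=\langle J^G\rangle.$$
By the Frattini argument these normal closures may be formed in $G_0$, and $B=\langle J^B\rangle$. Lemma 3 gives $C_G(U)\le N$.

By (F2), either $\bar B=1$, or $q\le3$ and $\bar B$ has a normal Sylow $(5-q)$-subgroup with Abelian quotient. In either case $\bar B\le V\bar J$, so $\bar B\cap\bar H=\bar J$. Since $J=J_e(R\cap B)$, the Frattini argument gives
$$H=N_H(J)(B\cap H)=N_H(J)N.$$
As $J\phi=J\ne1$, the triple is not reduced.

\head{Step 2:} \emph{$H\cong K$, and Lemma 4(ii) holds.}

\medskip
The solvable radical of $G$ lies in $N\cap K$. We claim that $C_G(N/O_t(G))\not\le N$ for some prime $t$. If some $O_t(G)\ne1$, then $O_t(H)\not\le N$ as in Step 1, and (1) applies.

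So if the claim fails, then $F(G)=1$ and $C_G(N)\le N$. Then $E=F^*(G)=E(G)$ equals $E(H)$. Now $K\cap E$ is a product of components of $G$ and maximal subgroups of components, so $C_G(K\cap E)=1$ by (F3). Every component of $K$ therefore lies in $K\cap E$. Thus $E\phi=E$, a contradiction. This proves the claim.

Put $G_1=G/O_t(G)$, and denote images in $G_1$ by the subscript $1$. Let $\Omega$ be the set of components of $G_1$ with central quotient $T$. By the claim, exactly $k$ members of $\Omega$ lie outside $N_1$. They form one $G$-orbit, and $H_1E(G_1)=G_1$.

For $X=H$ or $K$, let $\Omega(X)$ be the set of components of $X/O_t(X)$ with central quotient $T$. The members of $\Omega$ contained in $X_1$ give distinct members of $\Omega(X)$.

Every member of $\Omega(H)$ lies in the image of $N$, and so comes from $\Omega$. For any other member would give a component of $\bar H/O_t(\bar H)$ with central quotient $T$. This component would centralize $\prod M_i/O_t(M_i)$, so its preimage would normalize every $T_i$. But the subgroup of $\bar H$ normalizing every $T_i$ is an extension of $\prod M_i$ by a solvable group, and has no composition factor $T$.

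Hence $|\Omega(H)|=|\Omega|-k$, and $H$ has one orbit fewer on $\Omega(H)$ than $G$ has on $\Omega$. Through $\phi$, the same holds for $K$. So the set $\Delta$ of members of $\Omega$ not contained in $K_1$ has at least $k$ elements. Apply Lemma 4 to a chief series through the preimages of $Z(E(G_1))$ and $E(G_1)$. It shows that $|\Delta|=k$ and that $K$ misses only the factors belonging to $\Delta$. In particular $K_1E(G_1)=G_1$, so $K$ and $G$ have the same orbits on $\Omega$. Counting orbits, $\Delta$ is a single orbit. Now $K$ is maximal by (2), a contradiction.

\head{Step 3:} \emph{The general case.}

\medskip
If $O_{q'}(H)=O_{q'}(G)\le K$ for some $q$, then $O_{q'}(K)=O_{q'}(G)$ by orders, and Steps 1 and 2 apply to $G/O_{q'}(G)$.

This disposes of case (ii) of Lemma 4. For choose $q$ with $O_{q'}(M_1)=1$. Then $O_{q'}(\bar H)$ centralizes $\prod M_i$ and so is trivial. As $q$ divides $|T|$, we get $O_{q'}(H)=O_{q'}(G)\le K$.

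Assume now that case (i) holds. Let $q\ne p$. The images of $H$ and $K$ in $G/O_{q'}(G)$ contain its generalized Fitting subgroup. They are therefore isomorphic to $H/O_{q'}(H)$ and $K/O_{q'}(K)$, and so to each other. If $O_{q'}(G)\le H$, then also $O_{q'}(G)\le K$ by orders, and we are done. Otherwise both images are the whole group. Similarly, if $O_{p',p}(G)\le H$, then $O_{p'}(H)=O_{p'}(G)\le K$ and we are done. So we may suppose that
$$HO_{p',p}(G)=G,\qquad KO_{q'}(G)=G\quad\mbox{for all }q\ne p.\eqno(3)$$

Define the \emph{level} of an Abelian $p$-chief factor of a group to be the generalized Fitting height of the automorphism group induced on it. Recall that the height of a subdirect product is the largest height of its factors, and that $F^*(X)$ centralizes every Abelian chief factor of $X$.

Let $W$ be an Abelian $p$-chief factor of $G$, put $X=G/C_G(W)$, and let $Y$ be the image of $K$ in $X$. As $O_p(X)=1$, both $X$ and $Y$ are, by (3), subdirect products of the groups $X/O_{q'}(X)$ with $q\ne p$. So they have the same height.

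Also $F^*(X)\le Y$, so each minimal normal subgroup $A$ of $Y$ lies in $F^*(X)$. It is a $q$-group, or a product of components of order divisible by $q$, for some $q\ne p$. Thus it centralizes $O_{q'}(X)$, and $A\lhd X$ by (3). By Clifford's theorem, $A$ has no trivial composition factor on $W$. Hence $Y$ is faithful on each of its composition factors in $W$. All these factors therefore have the same level as $W$.

By (3), the Abelian $p$-chief factors of $H$, with their levels, are those of $G$ with one factor removed, say of level $j$. Since $H/O_{p'}(H)\cong K/O_{p'}(K)$, those of $K$ have the same orders and levels. Comparing products of orders, we see that $K$ covers every Abelian $p$-chief factor of $G$ of level other than $j$.

If $W$ has level $j$, then the Abelian $p$-chief factors above $C_G(W)$ have smaller level, so $KC_G(W)=G$. Thus $K$ acts irreducibly on $W$, and covers or avoids it. Counting the factors of level $j$, we find that $K$ avoids exactly one. So $K$ is maximal by (2), and Theorem A is proved.

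\medskip
The example in $M_{12}$ shows that $[G:H]$ cannot be allowed two prime divisors. Nor can one prime be omitted from the hypothesis. In each of the following triples $H$ is maximal, $K$ is not, and the hypothesis fails only for $q=2$. The index is $4$ in the first and $27$ in the second.
$$(A_4\times C_4,\ C_3\times C_4,\ A_4),\qquad (S_3\wr S_3,\ C_2\wr S_3,\ S_3\times(C_2\wr C_2)).$$

\section{Statement and Proof of Theorem B and some consequences}

\head{Theorem B:} \emph{There is a finite set ${\cal E}$ of non-Abelian simple groups with the following property. If $H$ is a solvable maximal subgroup of a finite group $G$ with no composition factor in ${\cal E}$, then every subgroup of $G$ isomorphic to $H$ is maximal.}

\medskip
We first fix some notation. By Theorem A we may suppose that $G$ is not solvable. By the O'Nan--Scott theorem (see [12] or [3]), $\bar G$ then has socle $S=T_1\times\cdots\times T_k$ with each $T_i\cong T$ non-Abelian simple, and
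$$\bar G\le\Gamma\wr S_k,\qquad \bar H=\bar G\cap(\Gamma_0\wr S_k).$$
Here $\Gamma$ is almost simple with socle $T$, and $\Gamma_0$ is a solvable maximal subgroup of $\Gamma$. The group $\bar H$ is transitive on the $T_i$. It is the normalizer of $\bar H\cap S=M_1\times\cdots\times M_k$, where $M_i\cong M=\Gamma_0\cap T$.

Let $L$ be the last term of the derived series of $G$. Then $\bar L=S$, and every normal subgroup of $G$ not contained in $N$ contains $L$. For $K\le G$, let $K_i$ be the projection of $\bar K\cap S$ on $T_i$.

\head{Lemma 5:} \emph{Suppose that $|K|=|H|$. Then $\prod[T_i:K_i]$ divides $[T:M]^k$. Moreover, $K$ is maximal in each of the following cases:}

(i) \emph{every $K_i$ is conjugate in $T_i$ to a subgroup of $M_i$;}

(ii) \emph{every $|K_i|\le|M|$, with equality only if $K_i$ is maximal in $T_i$.}

\head{Proof:} The first assertion follows from
$$[T:M]^k=[G:K]=[\bar G:\bar KS]\,[S:\bar K\cap S]\,[N:K\cap N].$$
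In either case this equation forces $N\le K$, $\bar KS=\bar G$, $\bar K\cap S=\prod K_i$ and $|K_i|=|M|$. In case (i), a conjugate of $\bar K$ normalizes $\prod M_i$, and so equals $\bar H$. In case (ii), let $\bar K<X\le\bar G$. Then $X\cap S$ projects onto some $T_i$, and hence onto all of them. Since $X\cap T_i\ne1$, we get $S\le X$ and $X=\bar G$.

\medskip
Li and Zhang [12] determined all pairs $(\Gamma,\Gamma_0)$; see also [3], and [1] for the groups of small dimension. We need only the infinite families. Write ${\rm PSL}^\epsilon$ for ${\rm PSL}$ or ${\rm PSU}$ according as $\epsilon=1$ or $-1$. For $T$ of Lie type, let $q$ be the order of the field and $p$ its characteristic. For all but finitely many $T$, one of the following holds.

\begin{itemize}
\item[(a)] $T=A_r$ with $r$ prime, and $\Gamma_0=\Gamma\cap{\rm AGL}(1,r)$.

\item[(b)] $M=N_T(D)$ for a maximal torus $D$. The largest prime divisor $r$ of $|D|$ is at least $5$ and exceeds every prime divisor of $[M:D]$.

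\item[(c)] $M$ is a Borel subgroup of $T$, and $q>3$.

\item[(d)] $T={\rm PSL}^\epsilon(n,q)$ with $2\le n\le4$, or $T={\rm P}\Omega^+(8,q)$, where $p\ge5$ and $q-\epsilon$ is a $\{2,3\}$-number. Here $M=N_T(D)$ for a maximal torus $D$, and $M$ is irreducible of type ${\rm GL}^\epsilon(1,q)\wr S_n$ or ${\rm O}^\epsilon(2,q)\wr S_4$.

\item[(e)] $T={\rm PSL}(2,q)$, $M=A_4$ and $r=2$; or $T={\rm PSL}^\epsilon(3,q)$, $M=3^2{:}Q_8$ and $r=3$. Here $p\ne r$, and $M$ is the normalizer of a Sylow $r$-subgroup of $T$ and lies in no larger solvable subgroup. The group $C_{{\rm Aut}(T)}(M)$ is trivial or is generated by a field automorphism of prime order greater than $3$.

\item[(f)] $\Gamma=T={\rm PSL}(2,p)$ and $M=S_4$; or $T={\rm PSL}^\epsilon(3,p)$ with $p\equiv\epsilon\pmod 9$, $[\Gamma:T]\le2$ and $M={\rm Qd}(3)$. Here $p>5$, $C_\Gamma(M)=1$, and every subgroup of $T$ isomorphic to $M$ is maximal in $T$.
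\end{itemize}

To divide the torus normalizers between (b) and (d), note that in the tables $M/D$ is a $\{2,3\}$-group, except for cyclic tori of ${\rm PSL}^\epsilon(n,q)$ with $n$ prime and of $E_8(q)$. There $[M:D]$ is $n$ or $30$, and Zsigmondy's theorem provides a larger prime dividing $|D|$. Outside (d), only finitely many of the listed tori are $\{2,3\}$-groups.

\head{Proof of Theorem B:} We may suppose that $|T|$ is as large as we please, so that one of (a)--(f) holds. Let $K\cong H$. Each $K_i$ is solvable, and by Lemma 5 it contains a Sylow $r$-subgroup of $T_i$ whenever $M_i$ does.

\head{Case 1:} \emph{{\rm (a)} or {\rm (b)} holds.}

\medskip
Here $\Gamma_0$ has a normal Sylow $r$-subgroup. This is clear in (a). In (b), let $\hat D$ be the intersection of $\Gamma$ with the torus of inner-diagonal automorphisms containing $D$. The Sylow $r$-subgroup of $\Gamma_0/\hat D$ is generated by a power of the Frobenius map, so it is central and acts on $\hat D$ by power maps. All prime divisors of $|O_{r'}(\hat D)|$ are less than $r$, so these power maps are trivial on $O_{r'}(\hat D)$. The assertion follows.

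The Sylow $r$-subgroup of $M$ is Abelian, and its normalizer in $T$ is $M$. By Burnside's transfer theorem, $M$ is not $r$-nilpotent. Now $O_{r',r}(\bar H)$ centralizes $\prod M_i/O_{r',r}(M_i)$, so it normalizes each $T_i$ and embeds in $\Gamma_0^k$. Hence
$$O_{r',r}(\bar H)=O_{r'}(\bar H)\times O_r(\bar H).$$

If $K$ is not maximal, we may suppose by Lemma 2 that the triple is reduced. Let $R$ be a Sylow $r$-subgroup of $H$. By (F1), $1\ne ZJ(\bar R)\lhd\bar H$, so $N_{\bar G}(\bar R)\le\bar H$ and $R$ is a Sylow subgroup of $G$. Thus we may choose $\phi$ with $R\phi=R$.

Put $W=ZJ(R)$. By (F1), $H=N_H(W)O_{r'}(H)$ and $\bar W\le O_r(\bar H)$. So $[O_{r'}(H),W]\le N$, and coprime action gives $H=N_H(W)N$. As $W\phi=W$, this is a contradiction.

\head{Case 2:} \emph{{\rm (c)} holds.}

\medskip
Each $K_i$ contains a Sylow $p$-subgroup of $T_i$. By Tits' lemma (see [15, (1.6)]), it contains $O^{p'}(P)$, where $P$ is the smallest parabolic subgroup containing it. As $q>3$ and $K_i$ is solvable, $P$ is a Borel subgroup. Lemma 5(i) applies.

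\head{Case 3:} \emph{{\rm (d)} holds.}

\medskip
Choose $r\in\{2,3\}$ such that the $r$-part of $q-\epsilon$ is large. Then $M$ contains a Sylow $r$-subgroup $R$ of $T$.

By Mal'cev's theorem, a solvable completely reducible linear group of degree at most $8$ has an Abelian normal subgroup of bounded index. So there is an absolute constant $e$ with the following property: if $Y\le T$ is solvable and $O_p(Y)=1$, then the subgroup $Y^e$ generated by all $e$th powers is Abelian. For large $q$, the preimage of $O_r(D)^e$ separates the weights of $D$ on the natural module, even after taking a further bounded power. Hence $C_T(O_r(D)^e)=D$. If such a $Y$ contains $R$, it follows that $Y^e\le D$ and $C_T(Y^e)=D$, so that $Y\le M$.

Apply this to a Hall $p'$-subgroup of $K_i$. After conjugation, it lies in the $p'$-group $M_i$, and then it equals $M_i$ by the divisibility in Lemma 5. As $M_i$ is irreducible, $O_p(K_i)=1$. The same argument now gives $K_i=M_i$, and Lemma 5(i) applies.

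\head{Case 4:} \emph{{\rm (e)} holds.}

\medskip
Keeping $\bar G$ and $\bar H$ fixed, we prove the following by induction on $|G|$: \emph{if $K\le G$ is solvable and $K/O_{r'}(K)\cong H/O_{r'}(H)$, then each $K_i$ is conjugate in $T_i$ to $M_i$.} This suffices by Lemma 5. We may factor out $O_{r'}(G)$, and so suppose that it is trivial. Both $H$ and $K$ contain Sylow $r$-subgroups of $G$.

Suppose first that $F^*(G)=O_r(G)$. Then $O_{r'}(H)=O_{r'}(K)=1$. So we may take an isomorphism $\phi:H\to K$ with $R\phi=R$, where $R$ is a Sylow $r$-subgroup of $G$. Put $U=\langle\Omega_1(Z(R))^G\rangle$ and $B=\langle J_e(R)^G\rangle$.

If $C_G(U)\not\le N$, then $U=U\phi\le N$ by Lemma 3. If $C_G(U)\le N$, then $B\le N$ by (F2), since $T$ is neither alternating nor of Lie type in characteristic $r$. Then $G=N_G(J_e(R))N$, and $B=B\phi$ by Lemma 3. Induction applies to $G/U$ or $G/B$ respectively.

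So we may suppose that $E(G)=L$. Put $O=F^*(G)=LO_r(G)$ and $s=5-r$, and let $\iota(X)$ be the $s$-part of $[X:O_{r',r}(X)]$. The subgroup $O_{r'}(H)$ meets $N$ trivially, and its image centralizes $\prod M_i$. It is therefore an $s'$-group, and
$$\iota(H)=|H|_s=[G:O]_s\,|M|_s^k.$$
A subgroup of $O$ whose image in $S$ is $r$-nilpotent is itself $r$-nilpotent. Hence
$$\iota(K)\le[G:O]_s\prod\iota(K_i).$$

After conjugation, $K_i$ contains the Abelian Sylow $r$-subgroup $O_r(M_i)$ of $T_i$, so $K_i=O_{r',r}(K_i)(K_i\cap M_i)$. Thus $\iota(K_i)\le|M|_s$, with equality only if $K_i\ge M_i$, that is, $K_i=M_i$. Since $\iota(K)=\iota(H)$, equality holds for every $i$.

\medskip
For the last two cases we need one more definition. Let an $r'$-group $Y$ act on a solvable group $X$, and take a $Y$-invariant subnormal series of $X$ with elementary Abelian factors. Put
$$d_r(X,Y)=\sum\dim[W,Y],$$
the sum being over those factors $W$ which are $r$-groups. By coprime action and the Jordan--H\"older theorem, this is independent of the series. It is additive over $Y$-invariant extensions, and does not increase on passing to a $Y$-invariant subgroup of $X$.

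\head{Case 5:} \emph{{\rm (f)} holds with $M=S_4$.}

\medskip
Let $I_0$ be the set of $i$ with $K_i\cong A_4$ or $S_4$. By Lemma 5(ii), it suffices to show that $I_0=\{1,\ldots,k\}$. By Dickson's list, every other $K_i$ lies in a dihedral or a Borel subgroup, and so is $2$-nilpotent. In all cases $[K_i:O_{3',3}(K_i)]\le2$.

Define $\rho_0(X)=1$ and $\rho_j(X)/\rho_{j-1}(X)=O_{3',3}(X/\rho_{j-1}(X))$. Choose $j$ least with $\rho_j(H)\not\le N$, and let stars denote images modulo $\rho_{j-1}(H)=\rho_{j-1}(N)$. As $O_3(\bar H)=1$, we have $O_{3'}(H^*)\not\le N^*$. By (1), $L$ centralizes $N^*/O_{3'}(N^*)$.

Put $O=L\rho_j(N)$. The Schur multiplier of $T$ has order $2$, so $O^*/O_{3'}(N^*)$ is the direct product of $S$ and a $3$-group. Hence $O\cap N=\rho_j(N)$, and $X=\rho_j(X)$ for every $X\le O$ such that $\bar X$ is $3$-nilpotent.

As in Case 1, $O_{3',3}(\bar H)$ normalizes each $T_i$. Since $\Gamma=T$, it is the subgroup $A_4^k$ of $\prod M_i$. So $\rho_j(H)$ is the preimage of $A_4^k$ in $O$, and has index $2^k[G:O]$ in $H$. The elements of $K\cap O$ which map into $\prod O_{3',3}(K_i)$ form a normal subgroup of $K$. This subgroup lies in $\rho_j(K)$ and has index at most $2^k[G:O]$, so it equals $\rho_j(K)$. Consequently, an isomorphism $\phi:H\to K$ maps all $3$-elements of $H\cap O$ into $O$.

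Let $3^e$ be the least order of a $3$-element of $O\setminus N$, and put
$$\Omega=\{x\in O:x^{3^e}=1\}.$$
Then $(\Omega\cap H)\phi\subseteq\Omega\cap K$. The choice of $e$ gives $\bar x^3=1$ for all $x\in\Omega$. Let $I(x)$ be the support of $\bar x$ in $T_1\times\cdots\times T_k$. For $x\in\Omega\cap H$ and $y\in\Omega\cap K$ we have
$$d_2(H,x)=d_2(N,x)+2|I(x)|,\qquad d_2(K,y)\le d_2(N,y)+2|I(y)\cap I_0|.$$

Put $t=|T|$. Given $I\subseteq\{1,\ldots,k\}$, choose $z\in S$ with $z^3=1$ and support $I$. Let $c_I$ be the sum of $t^{d_2(N,x)}$ over all $x\in\Omega$ with $\bar x=z$. This does not depend on $z$, because $T$ has one class of elements of order $3$. Each of $A_4$ and $S_4$ has eight such elements. Therefore
\begin{eqnarray*}
\sum_Ic_I(8t^2)^{|I|}&=&\sum_{x\in\Omega\cap H}t^{d_2(H,x)}\ \le\ \sum_{y\in\Omega\cap K}t^{d_2(K,y)}\\
&\le&\sum_Ic_I(8t^2)^{|I\cap I_0|}\,t^{|I\setminus I_0|}.
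\end{eqnarray*}
It follows that $c_I=0$ unless $I\subseteq I_0$. But $\Omega$ is $G$-invariant and is not contained in $N$, so every $i$ lies in some $I(x)$. Hence $I_0=\{1,\ldots,k\}$.

\head{Case 6:} \emph{{\rm (f)} holds with $M={\rm Qd}(3)$.}

\medskip
Let $Y$ be a solvable subgroup of $T$, and consider its preimage acting on the natural module over $\overline{\mathbb F}_p$. If the action is imprimitive, $Y$ is an extension of an Abelian group by a subgroup of $S_3$. If it is primitive, $3^2\le Y\le{\rm Qd}(3)$. If it is reducible, $Y/O_p(Y)$ is the quotient of a solvable subgroup of ${\rm GL}(2,\overline{\mathbb F}_p)$ by the scalars of order dividing $3$. Such a subgroup has an Abelian subgroup of index at most $2$, or is $A_4$ or $S_4$ modulo scalars. We read off two facts.

\begin{itemize}
\item[($\alpha$)] If a $3$-subgroup $P$ of $T$ normalizes a $2$-subgroup $B$, then $[P:C_P(B)]\le3$, and $[B,P]$ is Abelian or $Q_8$.

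\item[($\beta$)] If moreover $B=[B,P]\cong Q_8$ and $BP\le Y\le T$ with $Y$ solvable, then either $d_3(Y,B')=0$, or $Y\cong{\rm Qd}(3)$ and $d_3(Y,B')=2$.
\end{itemize}

Keeping $\bar G$ and $\bar H$ fixed, we prove the following by induction on $|G|$: \emph{if $K\le G$ is solvable and has $H$ as a homomorphic image, then each $K_i\cong{\rm Qd}(3)$.} This suffices by Lemma 5(ii).

If $1\ne O_t(G)=O_t(H)$ for some prime $t$, then $H/O_t(G)$ is an image of $K/(K\cap O_t(G))$, and induction applies. So suppose otherwise, and put $Q=O_3(G)$. As $F(\bar H)$ is a $3$-group, either $N=1$ or $O_3(H)\not\le N$. By (1), $L$ centralizes $N/Q$. Since the multiplier of $T$ has order $3$, we have
$$LN/Q=S\times N/Q.$$

A \emph{pair} $(B,P)$ in a solvable group $X$ consists of a $2$-subgroup $B$ and a $3$-subgroup $P$ normalizing it, with $B=[B,P]$ and $P/C_P(B)$ Abelian. Its \emph{weight} is
$$\bigl([P:C_P(B)],\ |B'|,\ d_3(X,B')\bigr).$$
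Order weights lexicographically, and let $w(X)$ be the largest weight of a pair in $X$.

A pair $(B,P)$ in a quotient of $X$ lifts to a pair in $X$, with the same first coordinate and with the other coordinates no smaller. Indeed, take a subgroup of $X$ minimal subject to mapping onto $BP$. The kernel lies in its Frattini subgroup, so it has the form $\tilde B\tilde P$ with $\tilde B$ a normal $2$-subgroup and $\tilde P$ a $3$-subgroup. Minimality gives $\tilde B=[\tilde B,\tilde P]$. The preimage of $O_3(BP)=C_P(B)$ is nilpotent, so its Sylow $3$-subgroup is normal in $\tilde B\tilde P$ and centralizes $\tilde B$. Thus $(\tilde B,\tilde P)$ is the required lift. In particular, $w(K)\ge w(H)$.

Let $a$ be the first coordinate of $w(N/Q)$. Using a subgroup ${\rm SL}(2,3)$ of each $M_i$, any pair $(B_0,P_0)$ in $N/Q$ gives a pair
$$(Q_8^k\times B_0,\ C_3^k\times P_0)\eqno(4)$$
in $H/Q$. Its lift to $H$ has the same first two coordinates. So if $(B,P)$ is a pair in $K$ of weight $w(K)$, then $[P:C_P(B)]\ge3^ka$.

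We now bound this index from above. Suppose that $P$ moves exactly $l$ of the $T_i$, and put $P^\circ=P\cap LN$. As $[\Gamma:T]\le2$, the group $P/P^\circ$ embeds in $S_l$, and has order at most $3^{l/2}$. By coprime action, an element of $P^\circ$ centralizing $B\cap N$ and $\bar B\cap S$ centralizes $B$. On $B\cap N$, the group $P^\circ$ acts through its projection on $N/Q$, and induces a group of order at most $a$.

Let $B_i$ be the projection of $\bar B\cap S$ on $T_i$. By ($\alpha$), $P^\circ$ induces a group of order at most $3$ on each $B_i$. The group which it induces on $\prod B_i$ is centralized by $P$, because $P/C_P(B)$ is Abelian. Since $P$ has at most $k-l+l/3$ orbits on the $T_i$, this group has order at most $3^{k-2l/3}$. Altogether,
$$[P:C_P(B)]\le3^{k-l/6}a.$$

Hence $l=0$ and equality holds. So $P\le LN$, $B=[B,P]\le LN$, and the projection $(B_0,P_0)$ of $(B,P)$ on $N/Q$ is a pair with first coordinate $a$. Let $(\tilde B,\tilde P)$ be a lift to $H$ of the corresponding pair (4). Its weight is at most that of $(B,P)$, and the first coordinates agree. Thus $|B'|\ge2^k|B_0'|$.

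But $B$ embeds in $B_1\times\cdots\times B_k\times B_0$. By ($\alpha$), we must have $B_i\cong Q_8$ for $1\le i\le k$, and
$$B'Q/Q=B_1'\times\cdots\times B_k'\times B_0'.$$
So the second coordinates also agree. As $T$ has one class of involutions, $B'Q$ and $\tilde B'Q$ are conjugate in $G$. By Sylow's theorem, so are $B'$ and $\tilde B'$. Comparing third coordinates, we obtain
$$d_3(N,B')+2k=d_3(H,\tilde B')\le d_3(K,B')\le d_3(N,B')+\sum_{i=1}^kd_3(K_i,B_i').$$
By ($\beta$), each $K_i\cong{\rm Qd}(3)$. This finishes the last case, and Theorem B is proved.

\medskip
We end with two consequences of the results of Sections 2 and 3. Neither excludes any composition factors. The first extends the Sylow tower theorem of [10] to all finite groups, and does not use the classification.

\head{Corollary C:} \emph{Let $H$ be a maximal subgroup of a finite group $G$, with core $N$. Suppose that $H/N$ has a non-trivial normal Sylow subgroup, or that $H$ has a Sylow tower. Then every subgroup of $G$ isomorphic to $H$ is maximal.}

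\head{Proof:} If $H=N$, the index is prime. Otherwise $H$ has a Sylow subgroup $R$ with $1\ne\bar R\lhd\bar H$. Then $D=N_G(R)\le H$, so $R$ is a Sylow subgroup of $G$, and we may suppose that $R\phi=R$. Now $D\phi=D$, and $DN=H$ by the Frattini argument. Apply Lemma 1.

\head{Corollary D:} \emph{Let $H$ be a maximal subgroup of prime power index in a finite group $G$. If $H$ is involved in a proper subgroup $K$ of $G$, then $K\cong H$ and $K$ is maximal.}

\head{Proof:} Let $[G:H]$ be a power of $p$, and let $Y/P\cong H$ with $P\lhd Y\le K$. Then $[G:Y]$ and $|P|$ are powers of $p$, so $Y/O_p(Y)\cong H/O_p(H)$. If $O_p(G)\le H$, this gives $|YO_p(G)|=|H|$, so $P=1$. Otherwise it gives $YO_p(G)=G$. Then, as in Step 1 of the proof of Theorem A, the chief length of $Y$ is less than that of $G$, while that of $H$ is exactly one less. So again $P=1$. By Theorem A, $Y$ is maximal, and hence $K=Y$.

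\medskip
\begin{center}
{\bf References}
\end{center}

\noindent [1] Bray, J.N., Holt, D.F. \& Roney-Dougal, C.M., \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.

\smallskip\noindent [2] Broto, C., Castellana, N., Grodal, J., Levi, R. \& Oliver, B., \emph{Subgroup families controlling $p$-local finite groups}, Proc. London Math. Soc. {\bf 91} (2005) 325--354.

\smallskip\noindent [3] Burness, T.C., \emph{Base sizes for primitive groups with soluble stabilisers}, Algebra Number Theory {\bf 15} (2021) 1755--1807.

\smallskip\noindent [4] Conway, J.H., Curtis, R.T., Norton, S.P., Parker, R.A. \& Wilson, R.A., \emph{Atlas of finite groups}, Oxford University Press, 1985.

\smallskip\noindent [5] Giudici, M., Glasby, S.P., Li, C.H. \& Verret, G., \emph{Arc-transitive digraphs with quasiprimitive local actions}, J. Pure Appl. Algebra {\bf 223} (2019) 1217--1226.

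\smallskip\noindent [6] Glauberman, G., \emph{A characteristic subgroup of a $p$-stable group}, Canad. J. Math. {\bf 20} (1968) 1101--1135.

\smallskip\noindent [7] Glauberman, G., \emph{Failure of factorization in $p$-solvable groups}, Quart. J. Math. Oxford (2) {\bf 24} (1973) 71--77.

\smallskip\noindent [8] Glauberman, G. \& Robinson, G.R., \emph{More on a question of M. Newman on isomorphic subgroups of solvable groups}, J. Algebra {\bf 532} (2019) 1--7.

\smallskip\noindent [9] Guralnick, R.M., \emph{Subgroups of prime power index in a simple group}, J. Algebra {\bf 81} (1983) 304--311.

\smallskip\noindent [10] Isaacs, I.M. \& Robinson, G.R., \emph{Isomorphic subgroups of solvable groups}, Proc. Amer. Math. Soc. {\bf 143} (2015) 3371--3376.

\smallskip\noindent [11] Kurzweil, H. \& Stellmacher, B., \emph{The theory of finite groups: an introduction}, Springer, 2004.

\smallskip\noindent [12] Li, C.H. \& Zhang, H., \emph{The finite primitive groups with soluble stabilizers, and the edge-primitive $s$-arc transitive graphs}, Proc. London Math. Soc. {\bf 103} (2011) 441--472.

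\smallskip\noindent [13] Lov\'asz, L., \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. {\bf 18} (1967) 321--328.

\smallskip\noindent [14] Meierfrankenfeld, U. \& Stellmacher, B., \emph{The general FF-module theorem}, J. Algebra {\bf 351} (2012) 1--63.

\smallskip\noindent [15] Seitz, G.M., \emph{Flag-transitive subgroups of Chevalley groups}, Ann. of Math. {\bf 97} (1973) 27--56.

\smallskip\noindent [16] Zhang, B., \emph{Isomorphic subgroups and maximality in finite solvable groups}, arXiv:2612.50931.

\end{document}
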